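\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Sp}{{\mathcal S}_p}
\newcommand{\M}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{On sporadic balanced subgroups of the multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an integer $p$ with $|p|>1$. Call $d$ \emph{sporadic} if the subgroup of
$(\Z/d\Z)^\times$ generated by $p$ is balanced, in the sense of Pomerance and
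Ulmer, but contains neither $-1$ nor $\frac12d+1$. We show that there are at most
$(x/\log x)\exp(O(\log\log x/\log\log\log x))$ sporadic $d\le x$. For an odd
prime $p$ we obtain an explicit constant in the exponent, and we prove under the
GRH that it is exact. For such $p$ we also count all balanced moduli up to $x$
with an error of $O(x/(\log x)^{1-\epsilon})$.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $d>2$, write $\U_d=(\Z/d\Z)^\times$. Following Pomerance and
Ulmer \cite{PU}, we call a subgroup of $\U_d$ \emph{balanced} if each of its
cosets has as many representatives in $(0,d/2)$ as in $(d/2,d)$. Fix an integer
$p$ with $|p|>1$. For $d$ coprime to $p$, let $\gen p_d$ be the subgroup of
$\U_d$ generated by $p$ and let $l_p(d)$ be its order. Let $\B_p$ be the set of
$d>2$ for which $\gen p_d$ is balanced. This set arises from elliptic curves. By
\cite{CHU}, if $p$ is an odd prime not dividing $d$, the rank of
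$Y^2=X(X+1)(X+u^d)$ over $\mathbb F_p(u)$ is the sum of $\varphi(e)/l_p(e)$ over
the divisors $e$ of $d$ lying in $\B_p$.

Two subsets of $\B_p$ are visible at once: the set $\B_{p,0}$ of $d$ with
$4\mid d$ and $\frac12d+1\in\gen p_d$, and the set $\B_{p,1}$ of $d$ with
$-1\in\gen p_d$. We call the other members of $\B_p$ \emph{sporadic} and denote
their set by $\Sp$. For example, if $p\equiv2\pmod3$, then $3m$ is sporadic
whenever $m>1$ is coprime to $6p$, $l_p(m)$ is odd, and $3\in\gen p_m$.

Write $\mathcal A(x)$ for the number of members of a set $\mathcal A$ up to $x$.
The principal results of \cite{PU} are that $\B_{p,0}(x)\asymp x/\log\log x$ for
odd $p$, and that
\[
\B_p(x)-\B_{p,0}(x)\ll x/(\log x)^{\epsilon_p}
\]
for some $\epsilon_p>0$. For an odd prime $p$ the proof gives $\epsilon_p=1/16$,
while Moree \cite{Moree} had shown that $\B_{p,1}(x)$ is asymptotic to a multiple
of $x/(\log x)^{2/3}$. Pomerance and Ulmer conjectured that
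$\Sp(x)=o(\B_{p,1}(x))$, and Engberg \cite{Eng} proved this. (We rely on the
report of his theorem in \cite{CHU}. We have not had access to the thesis, which
may overlap with our elementary observations on characters.)

Our aim is to find the true size of $\Sp(x)$. For every $p$ we prove that
$\Sp(x)\le x/(\log x)^{1+o(1)}$. Under the GRH this is an equality unless $p$ is
a fourth power, and for fourth powers $\Sp$ is empty (Theorem~\ref{thm:all}). For
an odd prime $p$ we give an explicit constant $C_p$ such that
\[
\Sp(x)\le\frac x{\log x}\exp\left((C_p+o(1))\frac{\log\log x}{\log\log\log x}\right),
\]
again with equality under the GRH (Theorem~\ref{thm:prime}). The proof rests on a
description of the prime factors of an arbitrary sporadic number
(Theorem~\ref{thm:structure}). Finally, for odd primes $p$ we replace both
estimates of \cite{PU} by an expansion of $\B_p(x)$ with error
$O(x/(\log x)^{1-\epsilon})$ (Theorem~\ref{thm:expansion}).

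Here GRH means the Riemann hypothesis for Dedekind zeta functions. A proof of it
has very recently been announced; see \cite{ERH}. Granting that work, which we
have not checked, all of our results are unconditional. We do not rely on it, and
we indicate each statement that needs the hypothesis.

Throughout, $q,r,s,t,\ell$ denote primes, $v_q$ is the $q$-adic valuation, $x$ is
large, and
\[
L=\log\log x.
\]
Implied constants may depend on $p$. We write $a\sim_q a'\pmod r$ if $a$ and $a'$
have the same component in the Sylow $q$-subgroup of $\U_r$, and we put
$\kappa(r)=v_2(l_p(r))$.

\section{Sporadic moduli and characters}

Let $d>2$ be coprime to $p$. A character $\chi$ modulo $d$ is the product of its
components $\chi_r$ at the primes $r\mid d$. For an odd prime $r\mid d$, put
\[
\chi[r]=\prod_{s\mid d,\ s\ne r}\chi_s(r).
\]
We say that the odd prime $r$ is \emph{missing} from $\chi$ if $\chi_r$ is
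trivial, and that it \emph{kills} $\chi$ if in addition $\chi[r]=1$. The
characters killed by $r$ form a group. We call $\chi$ \emph{relevant} if
\[
\chi(p)=1,\qquad\chi(-1)=-1,\qquad\text{and}\qquad
\chi(\tfrac12d+1)=-1\ \text{ if }4\mid d.
\]
The last condition involves only $\chi_2$, and says that $\chi_2$ is primitive. A
group is never the union of two proper subgroups, so relevant characters exist
exactly when $d\notin\B_{p,0}\cup\B_{p,1}$. The criterion of Pomerance and Ulmer
therefore takes the following form.

\begin{prop}[{\cite[Theorem 2.1 and Proposition 2.4]{PU}}]\label{prop:PU}
The number $d$ is sporadic if and only if relevant characters exist and each of
them is killed by some odd prime dividing $d$.
\end{prop}

By a \emph{$2$-character} we mean a character whose order is a power of $2$. Odd
powers of relevant characters are relevant, so a sporadic $d$ has relevant
$2$-characters. The $2$-characters modulo a power of an odd prime $r$ are defined
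modulo $r$. They form a cyclic group of order $2^{v_2(r-1)}$ whose generators are
odd. We write $\lambda_r=(\cdot/r)$ for the Legendre symbol,
$\lambda_S=\prod_{r\in S}\lambda_r$, and $\lambda_4$ for the nontrivial character
modulo $4$. The \emph{signature} of a character $\theta$ is
$(\theta(-1),\theta(p))$.

We first construct sporadic numbers.

\begin{lemma}\label{lem:construct}
Let $p$ be a primitive root modulo the odd prime $\ell$. Let $\eps=\pm1$, with
$p\equiv\ell\equiv1\pmod4$ if $\eps=-1$. Suppose that $m>1$ is coprime to
$2p\ell$, that $l_{\eps p}(m)$ is coprime to $\ell-1$, and that
$\eps\ell\in\gen{\eps p}_m$. Then $\ell m$ is sporadic if $\eps=1$, and $4\ell m$
is sporadic if $\eps=-1$.
\end{lemma}

\begin{proof}
Relevant characters exist: take an odd $2$-character modulo $m$ if $\eps=1$, and
$\lambda_4$ if $\eps=-1$. Let $\chi=\chi_2\chi_\ell\chi_m$ be relevant, where
$\chi_2$ is trivial or $\lambda_4$, respectively. Since
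$\chi(\eps p)=\eps=\chi_2(\eps p)$, we have $\chi_\ell(\eps p)\chi_m(\eps p)=1$.
The two factors have coprime orders, so both equal $1$. As $\eps p$ is a
primitive root modulo $\ell$, the prime $\ell$ is missing. Also
$\chi_m(\eps\ell)=1$, so $\eps\chi[\ell]=\chi_2(\eps\ell)=\eps$. Thus $\ell$
kills $\chi$.
\end{proof}

Every sporadic number resembles these away from the Sylow $2$-subgroup. Call an
odd prime $\ell\mid d$ a \emph{pivot} if the index of $\gen p_\ell$ in $\U_\ell$
is a power of $2$, and there is an integer $e$ such that, for all odd primes $q$
and all odd primes $r\ne\ell$ dividing $d$,
\begin{equation}\label{eq:pivot}
\ell\sim_qp^e\pmod r,\qquad\text{and}\qquad p\sim_q1\pmod r\ \text{ if }q\mid\ell-1.
\end{equation}

\begin{lemma}\label{lem:pivot}
Let $d$ be sporadic.
\begin{enumerate}
\item[(i)] If $\chi$ is a relevant $2$-character with as few missing primes as
possible, then the signatures of the $\lambda_r$ for missing $r$ are independent
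in $\{\pm1\}^2$. So at most two primes are missing.
\item[(ii)] If a relevant $2$-character is killed by at most two primes, then one
of them is a pivot.
\end{enumerate}
In particular, $d$ has a pivot.
\end{lemma}

\begin{proof}
If $S$ were a nonempty set of missing primes with $\lambda_S$ of signature
$(1,1)$, then $\chi\lambda_S$ would be relevant with fewer missing primes. This
proves (i).

Let $\chi$ be as in (ii), and let $\Psi$ be the group of characters of odd order
that are trivial at $p$. For $\psi\in\Psi$ the character $\chi\psi$ is relevant.
A prime that kills it also kills its powers $\chi$ and $\psi$. Hence $\Psi$ is
covered by at most two subgroups, and so one of the primes killing $\chi$, say
$\ell$, kills all of $\Psi$.

Applied to the members of $\Psi$ with trivial component at $\ell$, this gives the
integer $e$ by duality. Now let $q\mid\ell-1$ be odd and let $\psi_\ell$ be a
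character of order $q$ modulo $\ell$. It cannot be a component of a member of
$\Psi$. Hence $\psi_\ell(p)\ne1$, so $q$ does not divide the index of
$\gen p_\ell$. Also $q\nmid l_p(r)$ for $r\mid d$, $r\ne\ell$, since otherwise
some character modulo $r$ of $q$-power order would take the value
$\psi_\ell(p)^{-1}$ at $p$.
\end{proof}

When $p$ is a square, quadratic reciprocity leaves very few possibilities.

\begin{prop}\label{prop:square}
Suppose that $p$ is a square and $d$ is sporadic. Then $8\nmid d$, the number $d$
has at most three odd prime factors, and $p$ is not a fourth power.
\end{prop}

\begin{proof}
Let $A$ and $R$ be the sets of primes dividing $d$ that are $3$ and $1$ modulo
$4$, respectively. Call a $2$-character $\phi$ \emph{full} if no prime is missing
from it, $\phi(p)=1$, and $\phi(\frac12d+1)=-1$ in case $4\mid d$. No prime kills
a full character, so it is even. Multiplying a relevant $2$-character by the
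$\lambda_r$ for its missing primes gives a full character $\phi$. The parity has
changed, so $A$ is nonempty. Also $8\nmid d$, for otherwise $\phi\lambda_4$ would
be full and odd.

If $\phi$ is full and $S\subset A$ has odd size, then $\phi\lambda_S$ is
relevant, and only members of $S$ can kill it. The case $|S|=1$ gives
$\phi[\ell]=1$ for all $\ell\in A$. Draw an arrow from $\ell$ to $\ell'$ when
$(\ell/\ell')=-1$. By reciprocity this is a tournament on $A$. The case $|S|=3$
shows that it has no directed triangle, so it is transitive. We can therefore
list $A$, preceded by the extra entry $4$ if $4\mid d$, as $\ell_1,\dots,\ell_n$,
so that for $\ell_i\in A$ and $h\ne i$ we have $\lambda_{\ell_h}(\ell_i)=-1$
exactly when $h<i$.

Put $\psi=\prod_i\lambda_{\ell_i}$. Since $\psi\lambda_R$ is full, $n$ is even
and
\begin{equation}\label{eq:alternate}
\lambda_R(\ell_i)=\psi[\ell_i]=(-1)^{i-1}\qquad(\ell_i\in A).
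\end{equation}
In particular $\psi[\ell_2]=-1$, so $\psi$ is not a product of full characters.
Hence there are no $2$-characters $\theta',\theta''$, supported on $R$ and
trivial at $p$, such that $\theta'$, $\theta''$ and $\theta'\theta''$ all have
nontrivial components throughout $R$. Indeed, $\psi$ would be the product of the
full characters $\psi\theta'$, $\psi\theta''$ and $\psi/(\theta'\theta'')$.

For $r\in R$ the order $l_p(r)$ is even, since otherwise
$\psi\lambda_{R\setminus\{r\}}$ times an odd $2$-character modulo $r$ would be
full and odd. So there is a $2$-character $\theta_r$ modulo $r$ with
$\theta_r(p)=-1$, and its order is at least $4$. Let
$\theta=\prod_{r\in R}\theta_r$. The choice $\theta'=\theta''=\theta$ rules out
even $|R|$. The choice $\theta'=\theta\theta_{r}$, $\theta''=\theta\theta_{s}$
with $r\ne s$ rules out odd $|R|\ge3$. Thus $R=\{r\}$. Taking $\theta'=\theta''$
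of order $4$ shows that $p$ is not a fourth power.

Finally, if $n\ge4$, then $\lambda_{\ell_1}\lambda_{\ell_2}\lambda_{\ell_3}$ is
relevant. It takes the value $-1$ at each $\ell_i$ with $i>3$, and at $r$ by
\eqref{eq:alternate}, so no prime kills it. Therefore $n=2$.
\end{proof}

\section{Sporadic moduli with many prime factors}

We now study the Sylow $2$-subgroups. As in \cite[Proposition 4.10]{PU}, we
modify a character one component at a time. The difficulty is that changing a
nontrivial $2$-character modulo a prime $r\equiv3\pmod4$ makes $r$ missing, and
$r$ may then kill the result. We show that this can be avoided outside a small
set of primes.

Let $K=\lceil8\log L\rceil$, so that $(7/8)^K\le1/L$, and let $V$ be the least
integer with $2^V\ge(\log L)^2$. Given a set $E_0$ of odd primes, choose $K$
disjoint nonempty subsets $S_1,\dots,S_K$ of $E_0$, each of size at most $3$, and
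a sign $\eta_s$ for each of their members. Consider the primes $r$ that exceed
all members of the $S_i$ and have, for each $i$, some $s\in S_i$ with
$(r/s)\ne\eta_s$. We call these a \emph{sifted set based on $E_0$}.

A finite set $E$ of odd primes is \emph{$n$-thin} if it has a subset $E_0$ of
size at most $n$ such that $E\setminus E_0$ is covered by at most $n$ sifted sets
based on $E_0$, together with the primes that are $1$ modulo $2^V$. The union of
an $n$-thin set and an $n'$-thin set is $(n+n')$-thin. We say \emph{thin} for
$O((\log L)^{10})$-thin, with an absolute implied constant.

\begin{thm}\label{thm:structure}
Let $d\le x$ be sporadic. There are a pivot $\ell$ and a thin set $E$ of primes
dividing $d$, with $\ell\in E$, such that one of the following holds. In each
case $r$ runs over all odd primes dividing $d$ outside $E$, and $t$, $k$ and the
signs $\eps_i$ do not depend on $r$.
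\begin{enumerate}
\item[(a)] $p\sim_2\eps_0$ and $\ell\sim_2\eps_1\pmod r$. Moreover $p$ is a
primitive root modulo $\ell$, and either $\eps_0=\eps_1=1$ or
$p\equiv\ell\equiv1\pmod4$.
\item[(b)] $p\sim_2\eps_0$ and $\ell\sim_2\eps_1\pmod r$, where
$\eps_0=\lambda_4(p)$ and $\eps_1=\lambda_4(\ell)$.
\item[(c)] $p\sim_2\eps_0$, $\ell\sim_2\eps_1$ and $t\sim_2\eps_2\pmod r$, where
$t\in E$ and $t\ne\ell$.
\item[(d)] $\kappa(r)=k$, where $2\le k<V$, and $(\ell/r)$ is $1$ or $\eps_1$
according as $(p/r)$ is $1$ or $-1$.
\end{enumerate}
\end{thm}

The proof uses two lemmas.

\begin{lemma}\label{lem:safe}
Let $R_1,R_2$ be disjoint finite sets of primes that are $3$ modulo $4$, and let
$\alpha:R_1\cup R_2\to\C$ be any function. Call a subset $S$ of $R_1\cup R_2$
\emph{safe} if
\[
\alpha(s)\prod_{s'\in S\setminus\{s\}}(s/s')\ne1\qquad\text{for all }s\in S.
\]
\begin{enumerate}
\item[(i)] If $R_1$ has no safe subset of size $1$ or $3$, then $R_1$ is
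$2K$-thin.
\item[(ii)] If no safe set meets both $R_1$ and $R_2$ in sets of odd size, then
$R_1$ or $R_2$ lies in a $10K^2$-thin subset of $R_1\cup R_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) No singleton is safe, so $\alpha=1$ on $R_1$. We may assume $|R_1|>2K$.
Divide the $2K$ smallest members of $R_1$ into pairs. If $\{s,s'\}$ is a pair and
another member $r$ has $(r/s)=(s/s')$ and $(r/s')=(s'/s)$, then $\{r,s,s'\}$ is
safe by reciprocity. So the other members lie in a sifted set based on the
smallest $2K$.

(ii) Call a safe set of size $1$ or $3$ a block. A subset of $R_i$ that does not
contain $K$ disjoint blocks is $5K$-thin: remove a maximal family of disjoint
blocks and apply (i). So we may let $y$ be least such that one of the sets
$R_i\cap[1,y]$, say the first, contains $K$ disjoint blocks $S_1,\dots,S_K$. Then
$y\notin R_2$, so $R_2\cap[1,y]$ is $5K$-thin.

Let $R^{(i)}$ be the set of $r\in R_2$ with $r>y$ and $(s/r)=1$ for all
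$s\in S_i$. If $S'\subset R^{(i)}$ is safe for the function
$\alpha(r)\lambda_{S_i}(r)$, then $S_i\cup S'$ is safe for $\alpha$. So by (i)
each $R^{(i)}$ is $2K$-thin. The members of $R_2$ above $y$ that lie in no
$R^{(i)}$ belong to a sifted set based on $\bigcup S_i$. Thus
$R_2\cup\bigcup S_i$ is $(2K^2+8K)$-thin.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $d\le x$ be sporadic and let $\chi$ be a $2$-character modulo $d$. Let $T$ be
a set of at most two odd primes dividing $d$ that includes all primes missing
from $\chi$. There is a thin set $E\supset T$ of primes dividing $d$ with the
following property.

Suppose that $\chi'$ is a relevant $2$-character that differs from $\chi$ only at
$2$, at members of $T$, and at no more than two odd primes outside $E$. Then
there is a relevant $2$-character that is killed by exactly those members of $T$
that kill $\chi'$, and by no other prime. In particular, some member of $T$ kills
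$\chi'$.
\end{lemma}

\begin{proof}
For each odd prime $r\mid d$ outside $T$ with $v=v_2(r-1)<V$, choose a generator
$\omega_r$ of the $2$-characters modulo $r$. Sort these primes into classes
according to $v$ and the values of $\omega_r$ on $\{p\}\cup T$. There are
$O(2^{3V})$ classes. For each class that lies in a $10K^2$-thin set of primes
dividing $d$, choose one such set. Let $E$ be the union of the chosen sets, $T$,
and the primes $r\mid d$ with $r\equiv1\pmod{2^V}$. Then $E$ is thin.

Write $\chi'=\chi^*\prod\omega_r^{c_r}$, where $\chi^*$ agrees with $\chi$ at all
odd primes outside $T$, and the product is over at most two primes outside $E$.
The classes of these primes lie in no $10K^2$-thin set of prime factors of $d$.
We may redistribute the exponents within each of these classes, keeping their sum
modulo $2^v$. This preserves relevance, and does not change which members of $T$
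kill the character.

In a class with $v\ge2$, divide the exponent sum between two members. At most two
of the $2^v\ge4$ ways to do so make one of them missing, and we choose another
way. Let $\chi^{**}$ be $\chi^*$ times the factors chosen so far. No prime
outside $T$ is missing from $\chi^{**}$.

There remain at most two classes with $v=1$ and odd exponent sum.
Lemma~\ref{lem:safe}, with $\alpha(s)=\chi^{**}[s]$, gives a safe subset $S$ of
their union that meets each in a set of odd size. The primes outside $T$ missing
from $\chi^{**}\lambda_S$ are those of $S$, and none of them kills it, since $S$
is safe. This is the required character. The last assertion follows from
Proposition~\ref{prop:PU}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
All characters in this proof are $2$-characters. If at any stage a thin set of
prime factors of $d$ contains all the odd ones, then (d) holds vacuously with any
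pivot. So we assume that this does not happen.

Take $\chi$ as in Lemma~\ref{lem:pivot}(i), let $T$ be its set of missing primes,
and let $E$ be given by Lemma~\ref{lem:replace}. Fix an odd prime $r_0\mid d$
outside $E$. The signatures of the characters modulo an odd prime $r$ form a
group $\Gamma(r)$, generated by $(-1,\zeta)$ with $\zeta$ of order
$2^{\kappa(r)}$. This group contains a nontrivial element of $\{\pm1\}^2$.

If $|T|=2$, then by Lemma~\ref{lem:pivot}(i) there are a nonempty $S\subset T$
and a character modulo $r_0$ with the same signature as $\lambda_S$. Put
$\phi=\chi\lambda_S$, and let $\chi'$ be $\phi$ times that character. If
$|T|\le1$, put $\phi=\chi'=\chi$. In both cases $\chi'$ is relevant and at most
one member of $T$ is missing from it. By Lemma~\ref{lem:replace} exactly one is
missing, say $\ell$, and it kills $\chi'$. By Lemmas~\ref{lem:replace}
and~\ref{lem:pivot}(ii), $\ell$ is a pivot.

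Let $r\mid d$ be any odd prime outside $E$, and let $\theta$ be supported on
$\{r_0,r\}$. Applying Lemma~\ref{lem:replace} to $\chi'\theta$ and to
$\chi'\theta\lambda_\ell$, we find that
\begin{gather}
\text{if $\theta$ has signature $(1,1)$, then $\theta(\ell)=1$;}\label{eq:s1}\\
\text{$\theta$ and $\lambda_\ell$ have different signatures.}\label{eq:s2}
\end{gather}
If $\kappa(r)\ne\kappa(r_0)$, then $\Gamma(r)\Gamma(r_0)$ contains $\{\pm1\}^2$,
contrary to \eqref{eq:s2}. So $\kappa(r)$ has a constant value $k<V$.

Suppose $k\ge2$. Then $r\equiv1\pmod4$, and there is a character $\theta_0$
modulo $r_0$ of signature $(1,-1)$. Applying \eqref{eq:s1} to $\theta_0^2$, and
to $\lambda_r$ or $\lambda_r\theta_0$, gives (d) with $\eps_1=\theta_0(\ell)$.

Now suppose $k\le1$ and put $\eps_0=(-1)^k$, so that $p\sim_2\eps_0\pmod r$. Then
\eqref{eq:s1} says that every even $\theta$ is trivial at $\ell$. By duality,
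$\ell\sim_2\eps_1\pmod r$ for a sign $\eps_1$ independent of $r$. Since
$\Gamma(r_0)$ is generated by $(-1,\eps_0)$, \eqref{eq:s2} gives
\begin{equation}\label{eq:nonres}
\lambda_\ell(\eps_0p)=-1.
\end{equation}

Call a character $\phi'$ \emph{prepared} if $\phi'(\eps_0p)=\eps_0$, if
$\phi'(\frac12d+1)=-1$ in case $4\mid d$, and if at most one prime other than
$\ell$ is missing from it. The character $\phi$ is prepared, and $\ell$ is its
only missing prime. We claim that either (c) holds, for a larger thin set, or
every prepared $\phi'$ satisfies
\begin{equation}\label{eq:prepared}
\phi'_\ell=1\qquad\text{and}\qquad\phi'[\ell]\,\phi'(\eps_1)=\eps_1.
\end{equation}

Suppose that \eqref{eq:prepared} fails for $\phi'$. Let $T'$ consist of $\ell$
and the primes missing from $\phi'$, and let $E'$ be given by
Lemma~\ref{lem:replace} for $\phi'$ and $T'$. Let $\theta$ be supported on at
most two odd primes outside $E\cup E'$, with $\theta(-1)=-\phi'(-1)$. Then
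$\phi'\theta$ is relevant. Since
$\theta(\ell)=\theta(\eps_1)=\eps_1\phi'(\eps_1)$, it is not killed by $\ell$. So
$T'=\{\ell,t\}$ with $t\ne\ell$, and $t$ kills $\phi'\theta$ for every such
$\theta$. Taking quotients, every even character supported on at most two odd
primes outside $E\cup E'$ is trivial at $t$. By duality we have (c), with the
thin set $E\cup E'$. This proves the claim.

Assume then that \eqref{eq:prepared} always holds, and let $j=v_2(d)$. Let
$\theta$ be a character modulo an odd prime factor of $d$ other than $\ell$, or,
if $j\ge2$, modulo $2^{j-1}$. If $\theta(\eps_0p)=-1$, then
$\phi\theta\lambda_\ell$ is prepared by \eqref{eq:nonres}, and it violates
\eqref{eq:prepared}. This applies to the powers of $\theta$ as well, so
$\theta(\eps_0p)=1$. Thus $\phi\theta$ is prepared, and comparing
\eqref{eq:prepared} for $\phi$ and $\phi\theta$ gives $\theta(\eps_1\ell)=1$.

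If $j\ge3$, the choice $\theta=\lambda_4$ gives (b). Otherwise we take for
$\theta$ the components of $\phi$ at odd primes, and obtain
\[
\phi_2(\eps_0p)=\eps_0,\qquad\phi_2(\eps_1\ell)=\eps_1.
\]
If $j\le1$, then $\phi_2$ is trivial and $\eps_0=\eps_1=1$. If $j=2$, then
$\phi_2=\lambda_4$ and $p\equiv\ell\equiv1\pmod4$. In both cases
\eqref{eq:nonres} gives $(p/\ell)=-1$. Since $\ell$ is a pivot, $p$ is a
primitive root modulo $\ell$, and we have (a).
\end{proof}

\section{Distribution of the sporadic numbers}

Let
\[
B=e^{-\gamma}\prod_q\left(1-\frac1{(q-1)^2(q+1)}\right)=0.34537\ldots,
\]
where $\gamma$ is Euler's constant. Our first theorem covers all $p$.

\begin{thm}\label{thm:all}
For each integer $p$ with $|p|>1$ we have, as $x\to\infty$,
\[
\Sp(x)\le\frac x{\log x}\exp\left((3B+o(1))\frac L{\log L}\right).
\]
If $p$ is a square then $\Sp(x)\ll xL^2/\log x$, and if $p$ is a fourth power
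then $\Sp$ is empty.

Assume the GRH. If $p$ is not a fourth power, then $\Sp(x)\gg x/\log x$. If $p$
is not a square, then $\Sp(x)\ge(x/\log x)\exp(cL/\log L)$ for some $c=c(p)>0$
and all large $x$.
\end{thm}

To state the second, put
\[
\sigma_q=\frac1{q-1}-\frac1{q^2-1},\qquad\sigma'_q=\frac1{q-1}-\frac1{q^3-1}
\]
for odd primes $q$. Let $p$ be an odd prime, and let $\ell$ be an odd prime
modulo which $p$ is a primitive root. Let $\tau_q=\sigma'_q$ if $q\mid\ell-1$ and
$\tau_q=\sigma_q$ otherwise, and put $\beta_q=\tau_q/(1-\tau_q)$. Let $\eps=-1$
if $p\equiv\ell\equiv1\pmod4$, and $\eps=1$ otherwise. Define
\begin{multline*}
C(p,\ell)=3B\prod_{q\mid\ell-1,\ q>2}\frac{1-\sigma'_q}{1-\sigma_q}\\
\times\left(\frac{(1-\eps\lambda_4(p)\beta_p)(1-\eps\lambda_4(\ell)\beta_\ell)}8
+\frac{(1-\beta_p)(1-\beta_\ell)}{56}\right).
\end{multline*}
Finally, put $b=p/(p^2-p-1)$ and $C(p,\infty)=3B(4+3b)/28$, and let $C_p$ be the
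supremum of $C(p,\infty)$ and all the $C(p,\ell)$.

\begin{thm}\label{thm:prime}
For each odd prime $p$ we have, as $x\to\infty$,
\[
\Sp(x)\le\frac x{\log x}\exp\left((C_p+o(1))\frac L{\log L}\right).
\]
Under the GRH, equality holds.
\end{thm}

We have $(1-\tau_q)(1+\beta_q)=1$ and $(1-\tau_q)(1-\beta_q)=1-2\tau_q$, so
replacing each $\sigma'_q$ by $\sigma_q$ can only increase $C(p,\ell)$. Since
$\beta_\ell\le3/5$, it follows that
\[
3B\,\frac{4+3b}{28}\le C_p\le3B\,\frac{29+27b}{140}.
\]
The upper bound is attained, at $\ell=3$, when $p\equiv11\pmod{12}$. For example,
$C_{11}\approx0.235$.

The constant $B$ is that of Erd\H os, Pomerance and Schmutz \cite{EPS}, who showed
that Carmichael's function has mean value $(x/\log x)\exp((B+o(1))L/\log L)$ on
$[1,x]$. Kurlberg and Pomerance \cite{KP} proved the same for multiplicative
orders under the GRH. Our lower bound uses their idea of multiplying about
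$L/\log L$ primes $r$ for which the numbers $r-1$ have little in common.

\bigskip
We begin by describing the sets of primes that occur. Let $z$ be either
$L/(\log L)^2$ or $L(\log L)^6$. A \emph{system} consists of a set $T=\{\ell\}$
or $\{\ell,t\}$ of odd primes not dividing $p$, and a list of conditions on a
prime $r$, one for each prime $q\le z$.
\begin{itemize}
\item For odd $q$ the condition is $\ell\sim_qp^e\pmod r$, together with
$p\sim_q1\pmod r$ if $q\in Q$. Here $e$ is a given integer and $Q$ is a given set
of odd primes.
\item For $q=2$ the condition is either empty or one of the conditions on $r$ in
(a)--(d) of Theorem~\ref{thm:structure}, with given $k$ and signs.
\end{itemize}
We relax the condition at each $q$ by declaring it satisfied whenever
$q^V\mid r-1$. Let $f(r)=1$ if $r\nmid2p$, $r\notin T$, and $r$ satisfies all the
relaxed conditions, and let $f(r)=0$ otherwise. Only $e$ modulo
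$\prod_{q\le z}q^V$ matters. So for $z=L/(\log L)^2$, the number of lists of
conditions is
\begin{equation}\label{eq:lists}
\exp(O(Vz))=\exp(o(L/\log L)).
\end{equation}

Let $F_n=\Q(\zeta_n,\,a^{1/n}:a\in\{p\}\cup T)$, with compatible choices of
roots. An automorphism of $\bigcup F_n$ has coordinates $u\in\widehat\Z^\times$
and $c_a\in\widehat\Z$, defined by $\zeta_n\mapsto\zeta_n^u$ and
$a^{1/n}\mapsto\zeta_n^{c_a}a^{1/n}$. Suppose that it restricts to a Frobenius
element at an unramified prime $r$ in $F_{q^V}$. Then $u\equiv r\pmod{q^V}$. If
$v=v_q(r-1)<V$, the power residue symbol identifies the Sylow $q$-subgroup of
$\U_r$ with $\Z/q^v\Z$, taking the component of $a$ to $c_a$. So the relaxed
condition at $q$ is a condition on the Frobenius class in $F_{q^V}$. The
\emph{density} $\rho$ of the system is the Haar measure of the set of
automorphisms satisfying all the relaxed conditions.

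\begin{lemma}\label{lem:density}
The following hold, with $o(1)$ uniform over the systems concerned.
\begin{enumerate}
\item[(i)] If $Q$ and the condition at $2$ are empty, then
$\rho=(3B+o(1))/\log L$.
\item[(ii)] Let $p$ be an odd prime. In case \textup{(a)}, with $Q$ the set of odd
primes dividing $\ell-1$, we have $\rho\le(C(p,\ell)+o(1))/\log L$, with equality
if $\eps_0=\eps_1=\eps$. In cases \textup{(b)}--\textup{(d)}, with $Q$ empty, we
have $\rho\le(C(p,\infty)+o(1))/\log L$.
\item[(iii)] Let $p$ be arbitrary and $\ell$ fixed. In case \textup{(a)}, with
$\eps_0=\eps_1=1$, $e=0$, and $Q$ the set of odd primes dividing $\ell-1$, we
have $\rho\gg_\ell1/\log L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relaxation changes $\rho$ by $O(2^{-V})=O((\log L)^{-2})$, so we ignore it.
For each $q$ and each $v\ge1$, the event $v_q(u-1)=v$ has probability $q^{-v}$.

(i) For odd $n$, a rational number that is an $n$th power in $\Q(\zeta_n)$ is an
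$n$th power in $\Q$. Since $\ell\nmid p$, Kummer theory shows that $c_\ell$
modulo $n$ is uniform and independent of $u$ and $c_p$ modulo $n$. So the
conditions at the odd $q$ are independent, and each holds with probability
\[
1-\frac1{q-1}+\sum_{v\ge1}q^{-2v}=1-\sigma_q.
\]
By Mertens' theorem, $\prod_{2<q\le z}(1-\sigma_q)\sim3B/\log L$.

(ii) Now $\{p\}\cup T$ consists of distinct odd primes. By Kummer theory the only
relations among the coordinates come from the square roots. They say that
$(-1)^{c_a}$ equals $(u/a)$ if $u\equiv1\pmod4$, and equals $\lambda_4(a)(u/a)$
if $u\equiv3\pmod4$. Let $\tau_q$ be $\sigma'_q$ for $q\in Q$ and $\sigma_q$
otherwise, and let $\beta_q=\tau_q/(1-\tau_q)$. As in (i), the conditions at odd
primes hold with probability $\prod_{2<q\le z}(1-\tau_q)$.

Condition on this event. The components of $u$ remain independent. The residue
$1$ modulo $q$ has lost mass $\tau_q$, so $(u/q)$ has mean $-\beta_q$ for odd
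$q\le z$. For $q>z$ the mean is $0=-\beta_q+O(1/z)$, and the difference is
negligible. Given $v=v_2(u-1)$, the $2$-components of the various $a$ are
therefore independent. That of $a$ takes a prescribed value with probability
\[
\begin{cases}
\frac12(1-\eta\lambda_4(a)\beta_a)&\text{if $v=1$ and the value is $\eta=\pm1$,}\\
2^{-v}(1-\beta_a)&\text{if $v\ge2$ and the value is a square,}\\
2^{-v}(1+\beta_a)&\text{if $v\ge2$ and the value is not a square.}
\end{cases}
\]
Since $\sum_{v\ge2}8^{-v}=1/56$, the condition at $2$ in cases (a) and (b) has
conditional probability
\[
\tfrac18(1-\eps_0\lambda_4(p)\beta_p)(1-\eps_1\lambda_4(\ell)\beta_\ell)
+\tfrac1{56}(1-\beta_p)(1-\beta_\ell).
\]
Among the signs allowed in (a), this is largest for $\eps_0=\eps_1=\eps$. This
proves the first assertion.

When $Q$ is empty we have $\beta_q=q/(q^2-q-1)$, whose two largest values are
$3/5$ and $5/19$, and $\beta_p=b$. In case (b) the conditional probability is at
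most $1/7$. In case (c) it is at most
\[
\frac{1+b}{16}\cdot\frac85\cdot\frac{24}{19}+(1-b)\sum_{v\ge2}16^{-v}
=\frac{12(1+b)}{95}+\frac{1-b}{240}.
\]
In case (d), separating $v=k$ from $v>k$, it is at most
\[
2^{-k}\cdot\frac{1+b}2\cdot\frac45+\sum_{v>k}2^{-v}\cdot2^{k-1-v}\cdot\frac{1-b}2
\le\frac{1+b}{10}+\frac{1-b}{48}.
\]
All three bounds are at most $(4+3b)/28$ for $0\le b\le3/5$, as one checks at the
endpoints.

(iii) Let $n_0=2|p|\ell(\ell-1)$ and $F=\bigcup_hF_{n_0^h}$. Since $p$ and $\ell$
are multiplicatively independent, Kummer theory shows that the Galois group of
$F$ is open in $\prod_{q\mid n_0}(\Z_q^2\rtimes\Z_q^\times)$. So it has an
element with $c_p=c_\ell=0$ and with $u\ne1$ in each $\Z_q^\times$. The
conditions at all $q\mid n_0$ hold on a neighborhood of this element. The other
conditions hold if $u\not\equiv1\pmod q$ for all $q\le z$ with $q\nmid n_0$. This
event has probability $\gg1/\log z$. It is independent of the restriction to $F$,
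because $F$ is unramified outside $n_0$.
\end{proof}

We next compare $\rho$ with the actual distribution of primes. We use the
following consequence of the Chebotarev theorem of Thorner and Zaman
\cite[Theorem 1.1]{TZ} and of Stark's results on exceptional zeros
\cite[Lemma 3 and Theorem 3]{Stark}.

\begin{prop}\label{prop:cheb}
Let $F\ne\Q$ be Galois over $\Q$, with degree $N$ and absolute discriminant
$D_F$. Let $g$ be a class function on its Galois group with values in $[0,1]$ and
mean $\mu$. If $\Lambda=\log y/\log(D_FN^N)$ exceeds an absolute constant, then
\[
\sum_{r\le y,\ r\nmid D_F}g(\mathrm{Frob}_r)
=\left(\mu+O\big(e^{-c\sqrt\Lambda}+y^{\xi-1}\big)\right)\li(y),
\]
where $c>0$ and the implied constant are absolute. The term $y^{\xi-1}$ is
present only if the Dirichlet $L$-function of a quadratic subfield of $F$ has a
real zero $\xi>1-1/(4\log D_F)$.
\end{prop}

We also use the bound $\log D_F\le N(\log N+\sum_{r\mid D_F}\log r)$ from
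\cite[Proposition 6]{Serre}.

To handle exceptional zeros, consider the fundamental discriminants $\Delta$ whose
$L$-function has a real zero exceeding $1-c_0/\log|\Delta|$. By Landau's theorem
\cite[\S11.2]{MV}, we may fix $c_0>0$ so that each value of $|\Delta|$ exceeds
the square of the preceding one. Let $\M$ be the set of primes $a$ that are the
largest prime factor of such a $\Delta$ with $|\Delta|\le a^3$. Then
$\sum_{a\in\M}a^{-1/2}<\infty$. Put $\nu(a)=a^{1/2}$ for $a\in\M$, and $\nu(a)=1$
for other primes.

\begin{lemma}\label{lem:equi}
\begin{enumerate}
\item[(i)] Let $z=L/(\log L)^2$. There is a family of exceptional sets $T$, with
$\sum_T\prod_{a\in T}1/a\ll1/\log x$, such that every system with $T\subset[1,x]$
not exceptional satisfies
\[
\sum_{r\le x}\frac{f(r)}r\le\rho L+\sum_{a\in T}\log\nu(a)+O(\sqrt L).
\]
\item[(ii)] If $T$ is fixed, then for either value of $z$ and
$\log\log y\ge2\sqrt L$,
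\[
\sum_{r\le y}f(r)=(\rho+O(1/L))\li(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=\sqrt L$. For integers $0\le i\le L$, let $I_i$ be the interval on which
$i<\log\log y\le i+1$. Call $i$ \emph{clear} if
\[
i\ge W+\sum_{a\in T}\log\nu(a)\qquad\text{and}\qquad
|i-\log\log a|\ge W\ \text{ for all }a\in T.
\]
The primes $r\le x$ outside the clear intervals have reciprocal sum at most
$\sum_{a\in T}\log\nu(a)+O(W)$. So for (i) it suffices to show that each clear
interval contributes $\rho+O(1/L)$.

Fix a clear $i$. Let $T^+$ and $T^-$ be the sets of members of $T$ above and
below $I_i$. Given the list of conditions, $f(r)$ depends only on the residues
modulo $r$ of the members of $T$. Let $\bar f(r)$ be its average as the members
of $T^+$ run independently over $\U_r$. We declare $T$ exceptional if, for some
list and some clear $i$, the sum
\[
\Sigma=\sum_{r\in I_i}\frac{f(r)-\bar f(r)}r
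\]
exceeds $1/L$ in absolute value. This requires $T^+$ to be nonempty.

To count exceptional sets, fix the list, $i$ and $T^-$. Let each member of $T^+$
run over all integers in a dyadic interval $(A,2A]$, and interpret a term of
$\Sigma$ as $0$ when $r$ divides one of them. Let $A_0$ be the least $A$ and let
$y_0=\exp(e^W)$, so that $I_i\subset[y_0,A_0^{1/4}]$. The term at $r$ is periodic
modulo $r$ with mean zero. So the product of the terms at two distinct primes has
average $O(1/A_0)$, and the average of $\Sigma^2$ is
\[
\ll\sum_{r>y_0}r^{-2}+A_0^{-1/2}\ll1/y_0.
\]
Hence $|\Sigma|>1/L$ for a proportion $O(L^2/y_0)$ of the choices. Summing over
the dyadic intervals, $i$, $T^-$, and the lists counted in \eqref{eq:lists}, we
find that the exceptional sets have
$\sum_T\prod_{a\in T}1/a\ll e^{4L}/y_0\ll1/\log x$.

By partial summation, it remains to prove that
\begin{equation}\label{eq:fbar}
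\sum_{r\le y}\bar f(r)=(\rho+O(1/L))\li(y)\qquad(i\le\log\log y\le i+1).
\end{equation}
The Sylow components of a uniform element of $\U_r$ are independent, so
\[
\bar f=g_2\prod_{2<q\le z}(1-g_q).
\]
Here each $g_q$ takes values in $[0,1]$ and is a class function of the Frobenius
in $F^-_{q^V}$, where $F_n^-$ is defined like $F_n$ with $T^-$ in place of $T$.
For odd $q$, the function $g_q$ vanishes unless $r\equiv1\pmod q$. A member of
$T^+$ exceeds $z$, so for $n=\prod_{q\le z}q^V$ it is unramified in the field
generated by $\zeta_n$ and the other $n$th roots. By Eisenstein's criterion its
coordinate modulo $n$ is uniform and independent of the others. Therefore
$\bar f$ has mean $\rho$ on the Galois group.

Let $J=\lceil\log L\rceil$ and write $g_S=\prod_{q\in S}g_q$ for sets $S$ of odd
primes up to $z$. The Bonferroni inequalities give
\[
\Big|\bar f-\sum_{|S|<J}(-1)^{|S|}g_2g_S\Big|\le\sum_{|S|=J}g_S.
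\]
The right side has mean at most $(\sum_{q\le z}1/(q-1))^J/J!\ll1/L$. There are
$\exp(O((\log L)^2))$ terms. So it suffices to show that the error in
Proposition~\ref{prop:cheb} is $O(e^{-L})$ for each of them.

Each term is a class function for a field $F=F_n^-$ with $\log n\ll(\log L)^3$
and degree at most $n^4$. We have $\log y\ge e^W$, and $\log y\ge e^W\log a$ for
$a\in T^-$. The discriminant bound gives $\Lambda\ge e^{W/2}$, so
$e^{-c\sqrt\Lambda}\ll e^{-L}$.

Suppose that $\xi$ exists and $(1-\xi)\log y<L$. Let $\Delta$ be the discriminant
of the quadratic subfield. Then $1-\xi<L/(\Lambda\log D_F)<c_0/\log|\Delta|$.
Also $\Delta$ divides $n_1\prod_{a\in T^-}a$, where $n_1=8|p|n$. If
$|\Delta|>n_1^3$, then the largest prime factor of $\Delta$ is some $a\in T^-$
with $|\Delta|\le a^3$, so $a\in\M$. In every case, then,
$|\Delta|\le n_1^3\prod_{a\in T}\nu(a)^6$. Siegel's theorem gives
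$1-\xi\gg|\Delta|^{-1/6}$. As $i$ is clear, we obtain
$(1-\xi)\log y\gg e^Wn_1^{-1/2}$, a contradiction for large $x$. Thus
$y^{\xi-1}\le e^{-L}$, which proves \eqref{eq:fbar} and (i).

For (ii), the proof of \eqref{eq:fbar} applies with $T^-=T$ and $\bar f=f$.
\end{proof}

\begin{lemma}\label{lem:thin}
Summing over the thin sets $E\subset[1,x]$, we have
\[
\sum_E\prod_{r\in E}\frac{2\nu(r)}{r-1}\le\exp\big(O(L/(\log L)^2)\big).
\]
\end{lemma}

\begin{proof}
Give $r$ the weight $2\nu(r)/(r-1)$. The members of $\M$ have total weight
$O(1)$. Consider a sifted set, and let $s$ be the largest member of its sets
$S_i$. It lies above $s$, in a proportion at most $(7/8)^K\le1/L$ of the reduced
classes to a modulus at most $s^{3K}$. By Mertens' theorem up to $s^{6K}$, and
the Brun--Titchmarsh inequality beyond, its members up to $x$ have total weight
$O(\log K)$. The primes up to $x$ that are $1$ modulo $2^V$ have total weight
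$O(L/(\log L)^2)$.

For $n$-thin sets, the sum over the subsets $E_0$ is at most $(O(L))^n$. Given
$E_0$, there are at most $(2n+2)^{3Kn}$ choices of sifted sets. So the whole sum
is $\exp(O(nK\log L+L/(\log L)^2))$ with $n\ll(\log L)^{10}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:all} and~\ref{thm:prime}]
The assertions for squares follow from Proposition~\ref{prop:square} and Landau's
estimate for integers with at most three distinct prime factors.

For the others, take $z=L/(\log L)^2$. Let $C=C_p$ if $p$ is an odd prime, and
$C=3B$ otherwise; note that $C_p<3B$. To each sporadic $d\le x$ we attach a
system with $\rho\le(C+o(1))/\log L$, and a thin set $E\supset T$ of primes
dividing $d$, such that $f(r)=1$ for all odd $r\mid d$ outside $E$. For odd
primes $p$ these come from Theorem~\ref{thm:structure}, \eqref{eq:pivot} and
Lemma~\ref{lem:density}(ii). For other $p$ we take $E=T=\{\ell\}$ with $\ell$ a
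pivot, and use Lemma~\ref{lem:density}(i).

Let $P$ be the largest prime factor of $d$. At a cost of $O(x/\log x)$, we may
assume that $P>x^{1/(2L)}$ (see \cite[Theorem III.5.1]{Ten}), that $P\notin\M$,
and that $T$ is not exceptional. The set $E'=E\setminus\{P\}$ is thin, since a
sifted set whose definition uses $P$ contains no prime factor of $d$. Put
$D'=\prod_{r\in E'}r$ and $D=PD'$, so that $D\mid d$.

By the sieve \cite[Theorem 2.2]{HR}, the number of integers up to $y\ge1$ composed
of primes from a set $\mathcal P\subset[1,x]$ is
$\ll(y/\log2y)\prod_{r\in\mathcal P}(1-1/r)^{-1}$. Each prime factor $r$ of $d/D$
divides $2D$ or has $f(r)=1$. So by Lemma~\ref{lem:equi}(i), the number of $d$
with given $P$, $E'$ and system is at most
\[
\frac{x}{\varphi(D)\log(2x/D)}\exp\left((C+o(1))\frac L{\log L}\right)
\prod_{r\in E'}\nu(r).
\]
Given $P$ and $E'$, there are $O(2^{|E'|})$ choices of $\ell$ and $t$, and the
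lists of conditions are counted by \eqref{eq:lists}. A dyadic decomposition gives
\[
\sum_{x^{1/(2L)}<P\le x/D'}\frac1{P\log(2x/(D'P))}\ll\frac{L^2}{\log x}.
\]
Summing over $E'$ by Lemma~\ref{lem:thin} completes the proof.
\end{proof}

The GRH enters through the estimate at the heart of Hooley's work \cite{Hooley}.
Under that hypothesis, the number of primes $r\le y$ for which the index of
$\gen p_r$ in $\U_r$ has a prime factor exceeding $Z\ge2$ is
\begin{equation}\label{eq:hooley}
\ll\left(\frac1Z+\frac{\log\log y}{\log y}\right)\li(y).
\end{equation}
(When $p$ is a square, apply his estimates to $-p$.) Call $r$ \emph{$Z$-good} if
this index is a power of $2$ and $r-1$ has no odd prime factor up to $Z$. Fix a
reduced residue class that is not $1$ modulo any odd prime dividing its modulus.
The primes $r$ in it for which $r-1$ has no odd prime factor up to $Z$ have
density $\gg1/\log Z$. So by \eqref{eq:hooley}, for large $Z$ a positive
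proportion of the primes in the class are $Z$-good.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:all} and~\ref{thm:prime}]
First let $p=a^2$, where $a>1$ is not a square. Choose a $Z$-good prime
$r\equiv1\pmod4$ with $(a/r)=-1$. A suitable class exists. If the squarefree part
of $a$ has a prime factor $q\ge5$, then both values of $(r/q)$ are available with
$r\not\equiv1\pmod q$. Otherwise one of the classes $5$ and $17$ modulo $24$
works.

Increasing $Z$ at each step, choose a $Z$-good prime $s\equiv-1\pmod{4r}$, and
then a $Z$-good prime $t\equiv-1\pmod{4s}$ with $(t/r)=-1$. Then $p$ generates
the squares modulo each of $r,s,t$, and the three orders are pairwise coprime. So
$\gen p_{rst}$ is the group of squares. The relevant characters are $\lambda_s$,
$\lambda_t$, $\lambda_s\lambda_r$ and $\lambda_t\lambda_r$, and they are killed by
$r$, $s$, $t$ and $s$, respectively. Letting $t$ vary gives $\Sp(x)\gg x/\log x$.

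Now suppose that $p$ is not a square. Fix an odd prime $\ell$ modulo which $p$ is
a primitive root; one exists by \cite{Hooley}. Let $\eps$ be as in the definition
of $C(p,\ell)$ if $p$ is an odd prime, and let $\eps=1$ otherwise. Take
$z=L(\log L)^6$. Consider the system of type (a) with $\eps_0=\eps_1=\eps$,
$e=0$, and $Q$ the set of odd primes dividing $\ell-1$. By
Lemma~\ref{lem:density}, $\rho\gg1/\log L$. We shall show that
\begin{equation}\label{eq:lower}
\Sp(x)\ge\frac x{\log x}\exp((1+o(1))\rho L).
\end{equation}

Let $\mathcal P$ be the set of primes $r$ with $f(r)=1$ that satisfy the
unrelaxed conditions, for which the index of $\gen p_r$ has no prime factor above
$z$, and for which
\begin{equation}\label{eq:recip}
\sum_{q\mid r-1,\ q>z}\frac1q\le\frac{(\log L)^3}z.
\end{equation}
Let $2\sqrt L\le\log\log y\le L$. By the Brun--Titchmarsh inequality, the
relaxation affects $O(\li(y)/(\log L)^2)$ primes up to $y$. By the same
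inequality for $q\le\sqrt y$, and trivially for larger $q$, the left side of
\eqref{eq:recip} has sum $O(\li(y)/z)$ over $r\le y$. Together with
Lemma~\ref{lem:equi}(ii) and \eqref{eq:hooley}, this gives
\begin{equation}\label{eq:supply}
\mathcal P(y)\ge\big(\rho-O((\log L)^{-2})\big)\li(y).
\end{equation}

Call distinct $r,r'\in\mathcal P$ \emph{compatible} if $r-1$ and $r'-1$ have no
common prime factor above $z$. Let $m>1$ be a product of pairwise compatible
primes. For $q\le z$, the component of $\eps\ell$ in the Sylow $q$-subgroup of
$\U_m$ is trivial. For $q>z$, that subgroup is generated by the component of
$\eps p$. So $\eps\ell\in\gen{\eps p}_m$. Also $l_{\eps p}(m)$ is coprime to
$\ell-1$. By Lemma~\ref{lem:construct}, $\ell m$ or $4\ell m$ is sporadic,
according to the sign $\eps$.

Suppose that at most $L$ members of $\mathcal P\cap[1,x]$ have been chosen.
Consider the primes $q>z$ that divide $r-1$ for some chosen $r$. There are
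$O(L\log x)$ of them, and by \eqref{eq:recip} their reciprocal sum is at most
$(\log L)^{-3}$. So the number of primes up to $y$ that are $1$ modulo one of
them is
\[
\ll\frac{\li(y)}{(\log L)^3}+\sqrt y\,L\log x\ll\frac{\li(y)}{(\log L)^3}.
\]
Hence \eqref{eq:supply} remains true for the members of $\mathcal P$ compatible
with all those chosen. By partial summation, such members up to $x^{1/(2L)}$ have
reciprocal sum at least $(1-o(1))\rho L$.

Choose in turn $k=\lfloor\rho L\rfloor$ pairwise compatible primes
$r_1,\dots,r_k\le x^{1/(2L)}$, and then one more in the interval
$(x^{1/3},x/(4\ell r_1\cdots r_k)]$. Each product arises at most $k!$ times, so
\[
\Sp(x)\gg_\ell\frac{\rho x}{\log x}\cdot\frac{((1-o(1))\rho L)^k}{k!}.
\]
Stirling's formula gives \eqref{eq:lower}, which completes the proof of
Theorem~\ref{thm:all}.

For an odd prime $p$, Lemma~\ref{lem:density}(ii) and \eqref{eq:lower} give the
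lower bound with the constant $C(p,\ell)$ for every $\ell$ modulo which $p$ is a
primitive root. Finally, take a $Z$-good prime $\ell>Z$ with $\ell\equiv1\pmod4$
and $(\ell/p)=-1$. Then $p$ is a primitive root modulo $\ell$ and
$\eps\lambda_4(p)=-1$. As $Z\to\infty$,
\[
C(p,\ell)\to3B\left(\frac{1+b}8+\frac{1-b}{56}\right)=C(p,\infty).
\]
So $C_p=\sup_\ell C(p,\ell)$, and Theorem~\ref{thm:prime} follows.
\end{proof}

We have not determined the best constant in the exponent when $p$ is neither a
square nor an odd prime.

\section{The number of balanced moduli}

In this section $p$ is an odd prime, $h=v_2(p^2-1)$, and $\delta_k=2^{1-k}/3$.

\begin{thm}\label{thm:expansion}
There are positive numbers $a_k$ and $a'_k$, depending on $p$, with
$2^ka_k\to(p-1)/(2^{h+1}p)$ and $a_k'\ll2^{-k}$, such that
\[
\B_p(x)=\sum_{k\ge0}\frac{a_kx}{(\log x)^{\delta_k}}
+\sum_{k\ge1}\frac{a'_kx}{(\log x)^{1-\delta_k}}+R(x),
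\]
where $R(x)\ll_\epsilon x/(\log x)^{1-\epsilon}$ for each $\epsilon>0$. Under the
GRH,
\[
R(x)=\frac x{\log x}\exp\left((C_p+o(1))\frac L{\log L}\right).
\]
\end{thm}

The first sum accounts for $\B_{p,0}$. The second accounts for $\B_{p,1}$ and is
essentially due to Moree \cite{Moree}, whose approach we follow with added
uniformity in $k$. The theorem implies that
\[
\B_p(x)\sim\frac{p-1}{2^{h+1}p}\cdot\frac xL
\sum_{k\in\Z}\frac L{2^k}\exp\left(-\frac23\cdot\frac L{2^k}\right).
\]
The last sum is unchanged when $L$ is doubled. An argument for oscillation of
this kind is sketched in \cite[Remark 4.9]{PU}.

\begin{proof}
Fix $0<A<1$. We first show that, uniformly in $k\ge0$,
\begin{equation}\label{eq:kappa}
\#\{r\le y:\kappa(r)\le k\}=\big(1-\delta_k+O((\log y)^{-A})\big)\li(y).
\end{equation}
If $2^k\ge(\log y)^A$, this follows from the Brun--Titchmarsh inequality.
Otherwise let $i>k$ be least with $2^{2i-k}\ge(\log y)^A$, and let
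$F=\Q(\zeta_{2^i},p^{1/2^{i-k}})$. Its degree is $2^{2i-k-1}\asymp(\log y)^A$.

Let $v=v_2(r-1)$. The primes with $v<i$ and $\kappa(r)\le k$ are determined by
their Frobenius class in $F$, and have density
\[
\sum_{1\le v<i}2^{-v}\min\{1,2^{k-v}\}=1-\delta_k+O(2^{k-2i}).
\]
Those with $v\ge i$ and $\kappa(r)\le k$ split completely in $F$. We apply
Proposition~\ref{prop:cheb}, with $\Lambda\gg(\log y)^{1-A}/\log\log y$. Only
finitely many quadratic fields are unramified outside $2p$, so $\xi$ is bounded
away from $1$. This proves \eqref{eq:kappa}. Under the GRH, the Chebotarev
estimate in \cite[Th\'eor\`eme 4]{Serre} gives \eqref{eq:kappa} with $A=1$ as
well.

We now use a theorem of Granville and Koukoulopoulos \cite[Theorem 1]{GK}. Let
$g$ be completely multiplicative with values in $[0,1]$, and suppose that
$\sum_{r\le y}g(r)\log r=\alpha y+O(y/(\log y)^A)$ for $y\ge2$. Then
\[
\sum_{m\le y}g(m)=\frac{y(\log y)^{\alpha-1}}{\Gamma(\alpha)}
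\prod_r\frac{(1-1/r)^\alpha}{1-g(r)/r}+O\left(\frac y{(\log y)^A}\right),
\]
with an extra factor $\log\log y$ in the error if $A=1$. The implied constant
depends only on $A$ and on the constant in the hypothesis.

Let $N_k(y)$ count the $m\le y$ coprime to $2p$ all of whose prime factors have
$\kappa(r)\le k$. For $k\ge1$, let $M_k(y)$ count the $m\in(1,y]$ coprime to $2p$
all of whose prime factors have $\kappa(r)=k$. Since
$\delta_{k-1}-\delta_k=\delta_k$, \eqref{eq:kappa} and partial summation give,
uniformly in $k$,
\[
N_k(y)=\frac{c_ky}{(\log y)^{\delta_k}}+O\left(\frac y{(\log y)^A}\right),\qquad
M_k(y)=\frac{c'_ky}{(\log y)^{1-\delta_k}}+O\left(\frac y{(\log y)^A}\right).
\]
By \eqref{eq:kappa} the Euler products converge uniformly in $k$. So $c_k$ and
$c'_k$ are positive, $c_k\to(p-1)/(2p)$, and
$c'_k\ll1/\Gamma(\delta_k)\ll2^{-k}$.

The criterion \cite[Proposition 4.7]{PU} for membership in $\B_{p,0}$ gives
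\[
\B_{p,0}(x)=N_0\big(x/2^{1+v_2(p-1)}\big)+\sum_{k\ge1}N_k(x/2^{h+k}).
\]
For odd $m>1$, the number $2^jm$ lies in $\B_{p,1}$ exactly when $\kappa(r)$ has
a constant value $k\ge1$ on the primes $r\mid m$, with $j\le v_2(p+1)$ if $k=1$
and $j\le1$ if $k\ge2$. Hence
\[
\B_{p,1}(x)=\sum_{0\le j\le v_2(p+1)}M_1(x/2^j)
+\sum_{k\ge2}\big(M_k(x)+M_k(x/2)\big)+O(1).
\]

The numbers counted by $M_k$ are $1$ modulo $2^k$, so $M_k(x)\le x/2^k$. Thus the
terms with $2^k>\log x$ contribute $O(x/\log x)$, both here and in the series of
the theorem. In the other $O(L)$ terms we insert the estimates for $N_k$ and
$M_k$ and replace each $\log(x/2^j)$ by $\log x$. This gives the two series, with
$a_k=c_k/2^{h+k}$ for $k\ge1$. The total error is $O(xL/(\log x)^A)$, or
$O(xL^2/\log x)$ under the GRH.

Finally, $\B_{p,0}\cap\B_{p,1}\subset\{4\}$, so
$\B_p(x)=\B_{p,0}(x)+\B_{p,1}(x)+\Sp(x)+O(1)$. The result follows from
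Theorem~\ref{thm:prime}.
\end{proof}

\end{document}
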